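\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,tikz,float}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\newcommand{\blk}[5]{\filldraw[fill=#5] (#1,#3) rectangle (#2,#4); \draw (#1,#3) grid (#2,#4);}
\newcommand{\tileframe}{\draw[dashed] (-5,-4) rectangle (5,4);
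\blk{-5}{5}{-3}{-2}{white}\blk{-4}{-3}{-4}{4}{white}\blk{3}{4}{-4}{4}{white}}

\title{Singularities and regularity of thin polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every system of binomial equations with indeterminate coefficients defines, up to Laurent variables, a localization of the coordinate ring $K[\PP]$ of a thin polyomino. As applications, we obtain polyomino ideals that are not radical and rings $K[\PP]$ that are non-normal domains, and we show that the largest Castelnuovo--Mumford regularity of $K[\PP]$ is doubly exponential in the number of cells. In particular, the regularity need not be the rook number.
\end{abstract}

\maketitle

\section{Introduction}

A polyomino is a plane figure made of finitely many unit squares, its cells, connected along edges. Qureshi \cite{Qu} attached to a polyomino $\PP$ the ideal $I_\PP$ of its inner $2$-minors and the quotient ring $K[\PP]$ (see Section \ref{sec:pre}). If $\PP$ is simple, that is, without holes, then $K[\PP]$ is a normal Cohen--Macaulay Koszul domain \cite{HM,QSS}. In the presence of holes $I_\PP$ may fail to be prime \cite{MRR1}, and much of the later work asks which good properties survive. We refer to \cite{NQ} for a survey.

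This paper deals with two questions of this kind. The first concerns the \emph{rook number} $r(\PP)$, the largest number of non-attacking rooks that fit on $\PP$. The equality
\[
\reg K[\PP]=r(\PP)
\]
was proved for $L$-convex polyominoes in \cite{EHQR}. Rinaldo and Romeo \cite{RR} proved it for the simple polyominoes that are \emph{thin}, meaning that they contain no $2\times2$ block of cells, by identifying the $h$-polynomial with the rook polynomial. They asked whether the equality holds for every polyomino \cite[Question 4.6]{RR}. It has since been verified for parallelogram polyominoes \cite{QRR}, for grid polyominoes \cite{DN}, and whenever the inner $2$-minors form a Gr\"obner basis for certain lexicographic orders \cite{WG}. It is now part of a general conjecture \cite[Conjecture 1.2]{WG}.

The second question is whether $I_\PP$ is always radical \cite[Section 5]{CNV}. Koley, Kotal and Veer \cite{KKV} proved this for several classes, by showing that their ideals are Knutson, and noted that no counterexample was known.

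We answer both questions in the negative, already for thin polyominoes. The common reason is the following theorem, whose precise form is Theorem \ref{thm:univ}.

\begin{Theorem}\label{thm:A}
Let $y^{a_1},y^{b_1},\dots,y^{a_m},y^{b_m}$ be non-constant monomials, and let $y_1,\dots,y_n$ be the variables occurring in them. There are a thin polyomino $\PP$, a monomial $w$ and an integer $d\ge0$ such that, for every field $K$,
\[
K[\PP]_w\cong
\frac{K[y_1,\dots,y_n,u_1^{\pm1},\dots,u_m^{\pm1}]}{(y^{a_1}-u_1y^{b_1},\dots,y^{a_m}-u_my^{b_m})}\,[t_1^{\pm1},\dots,t_d^{\pm1}].
\]
\end{Theorem}

In particular every singularity defined by monomials occurs, up to a smooth factor, on a thin polyomino. We also prove that every complete intersection toric singularity occurs on a thin polyomino with prime ideal. The main consequences are the following.

\begin{Theorem}\label{thm:B}
Let $K$ be any field.
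\begin{itemize}
\item[(a)] There is a thin polyomino $\PP$ with $25$ cells such that $I_\PP$ is not radical.
\item[(b)] There is a thin polyomino $\PP$ such that $K[\PP]$ is a non-normal domain.
\item[(c)] There is a constant $\gamma>0$ such that, for all large $p$, some thin polyomino $\PP$ with at most $p$ cells satisfies $\reg K[\PP]\ge 2^{2^{\gamma p}}$. These rings are not Koszul.
\end{itemize}
\end{Theorem}

The rook number is at most the number of cells, so (c) answers the question of Rinaldo and Romeo. Up to the value of $\gamma$, the growth in (c) is the fastest that the general bounds for quadratic ideals allow.

Theorem \ref{thm:A} is a universality statement in the spirit of Vakil \cite{Va} and, for binomial ideals, of De Loera and Onn \cite{DO}. Localization at a vertex was used on polyominoes by Hibi and Qureshi \cite{HQ}, to prove primality. Doubly exponential regularity goes back to the systems of Mayr and Meyer \cite{MM} (see \cite{BS}, and \cite{Ko} for quadrics), and these systems are the input for (c).

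The construction occupies Section \ref{sec:loc}. Parts (a) and (b) of Theorem \ref{thm:B} are proved in Section \ref{sec:rad}, and part (c) in Section \ref{sec:reg}, which closes with two questions.

\section{Preliminaries}\label{sec:pre}

We fix the notation and state the known results that we use. Throughout, $K$ is an arbitrary field.

A \emph{cell} is a unit square with vertices in $\ZZ^2$. A \emph{polyomino} $\PP$ is a finite set of cells, any two of which are joined by a sequence of cells of $\PP$ in which consecutive cells share an edge. Its \emph{rank} $\rk\PP$ is the number of its cells, and $V(\PP)$ is the set of their vertices. We have $|V(\PP)|\le 2\rk\PP+2$. We identify a rectangle $[i,k]\times[j,l]$, where $i<k$ and $j<l$, with the set of its cells. If all of them belong to $\PP$, the rectangle is an \emph{inner interval}, and $x_{ij}x_{kl}-x_{il}x_{kj}$ is an \emph{inner $2$-minor}. These minors generate the ideal $I_\PP$ of $R=K[x_v: v\in V(\PP)]$, and $K[\PP]=R/I_\PP$. The \emph{lattice ideal} of $\PP$ is $L_\PP=I_\PP:(\prod_v x_v)^\infty$.

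\begin{Theorem}[\cite{HM,QSS}]\label{thm:simple}
If $\PP$ is simple, then $K[\PP]$ is a domain.
\end{Theorem}

A \emph{system} $\Sigma$ is a list of equations $y^{a_j}=y^{b_j}$, $j=1,\dots,m$, with $a_j,b_j\in\NN^n\setminus\{0\}$, in which each of $y_1,\dots,y_n$ occurs. We allow $a_j=b_j$. We put
\[
J_\Sigma=(y^{a_j}-y^{b_j})_{j}\subseteq K[y],\qquad
A_\Sigma=K[y,u_1^{\pm1},\dots,u_m^{\pm1}]/(y^{a_j}-u_jy^{b_j})_{j}.
\]
Given a list of differences of monomials, a \emph{move} replaces, inside a monomial, one term of one of the differences by the other term. Monomials joined by moves are \emph{equivalent}. The equivalence classes form a monoid, whose monoid algebra is the quotient by the ideal of the differences. This applies to $K[\PP]$, to $K[y]/J_\Sigma$ and, with Laurent monomials in the $u_j$, to $A_\Sigma$.

We call $\Sigma$ \emph{glued} if, for each $j$, the variables can be split into two sets so that $y^{a_j}$ involves only the first set, $y^{b_j}$ only the second, and each earlier equation only one of the two. The description of complete intersection semigroups as iterated gluings gives the following. Here \emph{positive} means that $0$ is the only invertible element.

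\begin{Theorem}[\cite{FMS,Ro}]\label{thm:FMS}
Let $Q$ be a positive affine semigroup such that $K[Q]$ is a complete intersection of codimension $m\geq1$. Then the toric ideal of $Q$ is generated by the binomials of a glued system of $m$ equations.
\end{Theorem}

From the construction of Mayr and Meyer we need only these properties.

\begin{Theorem}[{\cite[Lemmas 6 and 8]{MM}}]\label{thm:MM}
For every $n\ge1$ there is a system with the following properties.
\begin{enumerate}
\item Its variables and equations are divided into stages $0,\dots,n$, each with at most $14$ variables and $10$ equations. An equation of stage $i$ involves only variables of stages $i-1$ and $i$, and its sides have degree at most $5$.
\item There are distinct variables $s,f,c,b$ of stage $n$ such that $sc$ is equivalent to $fcb^{2^{2^n}}$, and $sc$ is the only multiple of $s$ in its equivalence class.
\end{enumerate}
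\end{Theorem}

Let $R$ be a standard graded polynomial ring in $N$ variables with graded maximal ideal $\mm$. The regularity $\reg M$ of a finitely generated graded $R$-module is the least $\rho$ such that $H^i_\mm(M)_j=0$ whenever $i+j>\rho$. We write $e(M)$ for the multiplicity.

\begin{Theorem}\label{thm:bounds}
Let $I\subset R$ be generated by quadrics, with $N\ge2$.
\begin{enumerate}
\item $\reg I\le 4^{2^{N-2}}$ \textup{\cite{CS}}.
\item If $R/I$ is Koszul, then $\reg R/I\le N$ \textup{\cite{ACI}}.
\end{enumerate}
\end{Theorem}

\section{Localizations of thin polyominoes}\label{sec:loc}

The aim of this section is to prove Theorem \ref{thm:A}. After a localization, the two long sides of a strip of cells become proportional, and their ratio is the same along the whole strip. We use strips as wires that carry these ratios. Wires cross without interacting, and two small configurations copy and multiply the ratios.

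\begin{Definition}
Let $\PP$ be a thin polyomino of rank at least $2$. A \emph{bar} is a maximal inner interval of $\PP$. It is a horizontal or vertical strip of at least two cells. Its \emph{rungs} are the edges of its cells that are perpendicular to the strip. A rung is \emph{private} if its endpoints lie on no other bar.

An \emph{orientation} of a bar directs all its rungs from one long side to the other. When all bars are oriented, their rungs form a directed graph $\Gamma$ on $V(\PP)$. A \emph{source} is a vertex of $\Gamma$ with no incoming rung.
\end{Definition}

Each bar gives a matrix of variables with two rows, whose columns are its rungs. Every inner interval lies in a bar, so $I_\PP$ is generated by the $2$-minors of these matrices.

\begin{Lemma}\label{lem:ratio}
Suppose that every bar has a rung starting at a source, and let $w_0$ be the product of the variables of all sources. Take a new variable $\lambda_B$ for each bar $B$. Then
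\[
K[\PP]_{w_0}\cong R_{w_0}[\lambda_B: B\text{ a bar}]\big/(x_q-\lambda_Bx_p:\ p\to q\text{ a rung of }B).
\]
\end{Lemma}

\begin{proof}
Let $p_0\to q_0$ be a rung of $B$ with $p_0$ a source. Its equation says that $\lambda_B=x_{q_0}/x_{p_0}$. After this substitution the other equations of $B$ are, up to units, the minors that involve the column $(x_{p_0},x_{q_0})$. They make one row a multiple of the other, so they imply the remaining minors of $B$.
\end{proof}

We call $\lambda_B$ the \emph{ratio} of $B$. In the next definition an arrow after a rectangle gives the direction of its rungs, and a star denotes the mirror image in the vertical axis, orientations included.

\begin{Definition}[Tiles]\label{def:tiles}
A \emph{tile} is a translate of $[-5,5]\times[-4,4]$. In these local coordinates we define the following sets of cells (see Figure \ref{fig:tiles}).
\begin{itemize}
\item The \emph{frame} consists of
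\[
[-5,5]\times[-3,-2]\uparrow,\qquad [-4,-3]\times[-4,4]\rightarrow,\qquad [3,4]\times[-4,4]\leftarrow.
\]
\item The \emph{wires} are
\[
H_0=[-5,5]\times[-1,0]\uparrow,\quad H_1=[-5,5]\times[2,3]\downarrow,\quad U=[0,1]\times[-4,4]\leftarrow,
\]
and $U^*$.
\item The \emph{splitter} $\Sp$ consists of
\begin{align*}
W&=[-5,-1]\times[-1,0]\uparrow,& C_1&=[-1,1]\times[0,1]\uparrow,\\
E&=[-1,5]\times[2,3]\downarrow,& C_2&=[-2,0]\times[1,2]\uparrow,\\
D&=[0,1]\times[-4,1]\leftarrow,& C_3&=[-1,0]\times[0,3]\rightarrow.
\end{align*}
Its \emph{core} is the set of the ten vertices of $C_1\cup C_3$ together with $(-1,-1)$.
\item The \emph{multiplier} $\Ml$ consists of
\[
X=[-5,0]\times[0,1]\downarrow,\quad Y=[-1,0]\times[0,4]\rightarrow,\quad Z=[0,5]\times[-1,0]\uparrow.
\]
Its \emph{core} is the set of the four vertices of the cell $X\cap Y$ together with $(0,-1)$.
\end{itemize}
We use the same names for the corresponding parts of $\Sp^*$ and $\Ml^*$.
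\end{Definition}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.6]
\tileframe
\blk{-5}{-1}{-1}{0}{gray!30}\blk{-1}{5}{2}{3}{gray!30}\blk{0}{1}{-4}{1}{gray!30}
\blk{-1}{1}{0}{1}{gray!30}\blk{-2}{0}{1}{2}{gray!30}\blk{-1}{0}{0}{3}{gray!30}
\node at (-2.5,-0.5) {\small$W$}; \node at (1.5,2.5) {\small$E$}; \node at (0.5,-1.5) {\small$D$};
\fill (-1,-1) circle (4pt) node[below] {$p$};
\fill (1,0) circle (4pt) node[right] {$q$};
\fill (-1,3) circle (4pt) node[left] {$q'$};
\begin{scope}[xshift=12cm]
\tileframe
\blk{-5}{0}{0}{1}{gray!30}\blk{-1}{0}{0}{4}{gray!30}\blk{0}{5}{-1}{0}{gray!30}
\node at (-2.5,0.5) {\small$X$}; \node at (-0.5,2.5) {\small$Y$}; \node at (1.5,-0.5) {\small$Z$};
\fill (-1,1) circle (4pt) node[above left] {$p$};
\fill (0,-1) circle (4pt) node[left] {$q$};
\end{scope}
\end{tikzpicture}
\caption{The splitter $\Sp$ and the multiplier $\Ml$ in grey, with the frame in white. The dots are the sources in the cores.}\label{fig:tiles}
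\end{figure}

The \emph{word} of a system $\Sigma$ lists, with repetitions, the variables of $y^{a_1}$ and then those of $y^{b_1}$, then a blank, then the variables of $y^{a_2}$ and of $y^{b_2}$, and so on. Let $L$ be its length. The \emph{span} of $y_i$ is the set of positions from its first to its last occurrence. A map $\ell\colon\{1,\dots,n\}\to\{1,\dots,h\}$ is a \emph{level function} if the spans of any two variables with the same level are separated by at least one position. For instance, $\ell(i)=i$ is a level function with $h=n$.

\begin{Definition}[The polyomino of a system]\label{def:P}
Fix $\Sigma$ and a level function $\ell$. For $1\le k\le L$ and $0\le l\le h$, let $T_{k,l}$ be the tile centred at $(10k,8l)$. We obtain $\PP=\PP(\Sigma,\ell)$ by putting the frame in every tile and adding the following cells.
\begin{enumerate}
\item If position $k$ belongs to a left side $y^{a_j}$, put $\Ml$ in $T_{k,0}$. If it belongs to a right side $y^{b_j}$, put $\Ml^*$ there.
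\item At the successive occurrences $k$ of $y_i$, put alternately $\Sp,\Sp^*,\Sp,\dots$ in $T_{k,\ell(i)}$. Fill the tiles of level $\ell(i)$ between two successive occurrences with $H_1$ if the splitter on their left is $\Sp$, and with $H_0$ if it is $\Sp^*$.
\item If $T_{k,l}$ contains $\Sp$, put $U$ in $T_{k,1},\dots,T_{k,l-1}$. If it contains $\Sp^*$, put $U^*$ in these tiles.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:shape}
The set $\PP=\PP(\Sigma,\ell)$ is a thin polyomino of rank at most $80L(h+1)$. Its bars are the rectangles of Definition \ref{def:tiles}, after merging those that continue one another in adjacent tiles, and merged rectangles have the same orientation. Every bar other than the bars $C_1$ and $C_3$ has a private rung. Each connected component of $\Gamma$ is one of the following:
\begin{itemize}
\item[(i)] a private rung;
\item[(ii)] a \emph{square}, formed by the four edges of a cell common to two bars;
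\item[(iii)] a \emph{joint}, formed by end rungs of two bars that point to the same vertex;
\item[(iv)] the core of a multiplier;
\item[(v)] the core of a splitter.
\end{itemize}
\end{Lemma}

\begin{proof}
Besides the frame, a tile contains either one splitter, or one multiplier, or at most one horizontal and at most one vertical wire. In each case the coordinates show that the tile contains no $2\times2$ block, and that two cells with a common edge lie in one of the listed rectangles. Outside the cores, two rectangles with a common vertex meet in exactly one cell. These cells share no vertex with one another, with a core, or with the boundary of the tile, so they give the squares.

Now consider two adjacent tiles. Their frames continue one another. On a positive level, rule (2) continues each $E$ by wires $H_1$ to the $E$ of the next splitter, and each $W$ by wires $H_0$ to the $W$ of the next splitter. At an end of a span, the neighbouring tile has no horizontal rectangle besides the frame. Rule (3) continues each $D$ down to the top of a multiplier tile. There both $D$ and $Y$ are adjacent to the vertical axis of the tile and oriented towards it. They merge if they lie on the same side of the axis, and form a joint otherwise. On level $0$, the rectangles $Z$ of an $\Ml$ and of the following $\Ml^*$ merge. Between two copies of $\Ml$, or two of $\Ml^*$, a bar $Z$ and a bar $X$ form a joint. Different equations are separated by a blank. No other contact occurs between tiles. This proves thinness and the description of the bars and of $\Gamma$.

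The frames form a connected grid, which is crossed by all the rectangles except $Y,C_1,C_2,C_3$. These are attached to it through $X$ and $D$. Thus $\PP$ is a polyomino, and the bound on the rank holds because a tile has area $80$.

Finally, every horizontal bar other than $C_1$ has a private rung at local abscissa $2$ or $-2$. The bars $D$, the bars $Y$ and the vertical frame bars have one at local ordinate $-1$, $2$ and $-4$, respectively.
\end{proof}

The sources in the core of $\Sp$ are $p=(-1,-1)$, $q=(1,0)$ and $q'=(-1,3)$. Those in the core of $\Ml$ are $p=(-1,1)$ and $q=(0,-1)$. A rung of $C_1$ starts at $q$, a rung of $C_3$ starts at $q'$, and every private rung starts at a source. Hence Lemma \ref{lem:ratio} applies to $\PP$.

\begin{Lemma}\label{lem:rel}
The ring $K[\PP]_{w_0}$ is the quotient of $K[x_v^{\pm1},\lambda_B: v\text{ a source},\ B\text{ a bar}]$ by the following relations:
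\begin{align}
\lambda_Bx_p&=\lambda_{B'}x_q &&\text{for each joint of bars $B,B'$, with sources $p,q$;}\label{eq:joint}\\
\lambda_Zx_q&=\lambda_X\lambda_Yx_p &&\text{for each multiplier;}\label{eq:mult}\\
\lambda_Dx_q&=\lambda_{C_3}\lambda_Wx_p &&\text{for each splitter;}\label{eq:s1}\\
\lambda_Ex_{q'}&=\lambda_{C_1}\lambda_{C_2}\lambda_Wx_p &&\text{for each splitter.}\label{eq:s2}
\end{align}
\end{Lemma}

\begin{proof}
In the presentation of Lemma \ref{lem:ratio} we eliminate the variables of the vertices that are not sources, one component of $\Gamma$ at a time. A private rung leaves no relation. Neither does a square, whose variables become $x_p$, $\lambda_Bx_p$, $\lambda_{B'}x_p$ and $\lambda_B\lambda_{B'}x_p$. A joint leaves \eqref{eq:joint}. The core of a multiplier is a square with one more rung pointing to its last vertex, so it leaves \eqref{eq:mult}.

In the core of $\Sp$ write $\alpha_i=\lambda_{C_i}$ and $z=\lambda_Wx_p$. The equations of the rungs of $W,C_1,C_2,C_3$ say exactly that the variables, placed as in the plane, are
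\[
\begin{array}{c|ccc}
3& x_{q'}&\alpha_3x_{q'}&\\
2& \alpha_1\alpha_2z&\alpha_1\alpha_2\alpha_3z&\\
1& \alpha_1z&\alpha_1\alpha_3z&\alpha_1x_q\\
0& z&\alpha_3z&x_q\\
-1& x_p&&\\ \hline
&-1&0&1
\end{array}
\]
The two rungs of $D$ in the core give \eqref{eq:s1} and its product with $\alpha_1$. The two rungs of $E$ give \eqref{eq:s2} and its product with $\alpha_3$. The mirror images are treated in the same way.
\end{proof}

We group the bars as follows. The \emph{network} of $y_i$ consists of the bars $W,E,D$ of its splitters and the bars $Y$ of the multipliers below them. Link two of these bars when they appear together in a relation \eqref{eq:joint}, \eqref{eq:s1} or \eqref{eq:s2}. The resulting graph is a tree: the horizontal bars form a path, each $D$ is linked to one of them, and each $Y$ either coincides with the $D$ above it or is linked to it.

The \emph{chain} of the $j$-th equation consists of the bars $X$ and $Z$ of its multipliers, ordered from left to right. Consecutive bars of the chain appear together in exactly one relation, of type \eqref{eq:joint} or \eqref{eq:mult}. The chain begins and ends with a bar $X$. Its \emph{middle bar} is the bar $Z$ shared by its last $\Ml$ and its first $\Ml^*$.

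\begin{Theorem}\label{thm:univ}
Let $\PP=\PP(\Sigma,\ell)$. There are a monomial $w$ and an integer $d$, both independent of $K$, and an isomorphism of $K$-algebras
\[
K[\PP]_w\cong A_\Sigma[t_1^{\pm1},\dots,t_d^{\pm1}].
\]
Up to units, it sends each $x_v$ to a monomial in $y_1,\dots,y_n$, and each $y_i$ is the image of some $x_v$.
\end{Theorem}

\begin{proof}
Call \emph{neutral} the frame bars, the bars $C_1,C_2,C_3$ of all splitters, and the first and last bar of each chain. In each neutral bar choose a rung starting at a source, and let $w$ be $w_0$ times the variables at the other ends of these rungs. Passing from $K[\PP]_{w_0}$ to $K[\PP]_w$ amounts to inverting the neutral ratios. Let $\Lambda$ be the Laurent polynomial ring in the source variables and the neutral ratios. By Lemma \ref{lem:rel}, $K[\PP]_w$ is the polynomial ring over $\Lambda$ in the other ratios, modulo \eqref{eq:joint}--\eqref{eq:s2}. In this proof a unit means a Laurent monomial of $\Lambda$.

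Choose a bar in the network of $y_i$, and denote its ratio by $y_i$. Each relation of the network says that one ratio is a unit times another. Since the network is a tree, we can eliminate all its other ratios, and this uses up all its relations. Each of these ratios becomes a unit times $y_i$.

Next consider the chain of the $j$-th equation. Its first ratio is a unit. Going to the right, each relation expresses the next ratio as a unit times the previous one, multiplied by $\lambda_Y$ in the case \eqref{eq:mult}. We eliminate these ratios up to the middle bar, whose ratio becomes a unit times $y^{a_j}$. Starting from the right end, we eliminate in the same way all ratios up to that of the bar $X$ of the first $\Ml^*$. For this multiplier, $\lambda_X\lambda_Y$ becomes a unit times $y^{b_j}$.

Only the relation \eqref{eq:mult} of this multiplier is left from the chain. If $p_j$ denotes its source $p$, the relation reads
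\[
y^{a_j}=x_{p_j}\mu_j\,y^{b_j}
\]
with $\mu_j$ a unit. A source variable appears only in the relations of its own component of $\Gamma$. Hence none of $x_{p_1},\dots,x_{p_m}$ took part in the eliminations, and none of them occurs in $\mu_1,\dots,\mu_m$. Therefore replacing each $x_{p_j}$ by $u_j=x_{p_j}\mu_j$ is a change of Laurent variables in $\Lambda$. Denoting the other variables of $\Lambda$ by $t_1,\dots,t_d$, we get the isomorphism.

By the proof of Lemma \ref{lem:rel}, each $x_v$ is a source variable times a product of ratios, hence a unit times a monomial in $y$. If $v$ is the end of a private rung in the network of $y_i$, then $x_v$ is a unit times $y_i$.
\end{proof}

\section{Non-radical and non-normal thin polyominoes}\label{sec:rad}

We now read off from Theorem \ref{thm:univ} the singularities that $K[\PP]$ can have. We begin with those defined by monomials.

\begin{Corollary}\label{cor:mon}
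Let $J$ be a nonzero proper monomial ideal of $K[y_1,\dots,y_n]$. There is a thin polyomino $\PP$ such that the localization of $K[\PP]$ at one element is isomorphic to $(K[y]/J)\otimes_KO$, where $O$ is the coordinate ring of a nonempty open subset of a torus.
\end{Corollary}

\begin{proof}
Write $J=(y^{a_1},\dots,y^{a_m})$, including a redundant generator divisible by every variable. Apply Theorem \ref{thm:univ} to the equations $y^{a_j}=y^{a_j}$. The relations of $A_\Sigma$ are $(1-u_j)y^{a_j}$, and it remains to invert $\prod_j(1-u_j)$.
\end{proof}

Taking $J=(y_1^k)$ and $J=(y_1^2,y_1y_2)$, we see that a polyomino ideal can have a minimal prime of any multiplicity, and that it can have embedded primes. The next example is much smaller and can be checked without Section \ref{sec:loc}. It proves Theorem \ref{thm:B}(a). The binomial $g$ in it is the one attached in \cite{MRR1} to a zig-zag walk.

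\begin{Example}\label{ex:25}
Let $\PP$ be the thin polyomino of rank $25$ in Figure \ref{fig:25}. The lower left corners $(i,j)$ of its cells are
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
j&0&1&2&3&4&5&6&7\\ \hline
i&1,2&0,1,3&0,3&0,1,2,3,4&0,2,4&1,3,4,5&1,2,3,5&3,4
\end{array}
\]

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \a/\b in {1/0,2/0,0/1,1/1,3/1,0/2,3/2,0/3,1/3,2/3,3/3,4/3,0/4,2/4,4/4,1/5,3/5,4/5,5/5,1/6,2/6,3/6,5/6,3/7,4/7}
 {\filldraw[fill=gray!30] (\a,\b) rectangle +(1,1);}
\foreach \a/\b in {1/1,1/2,1/3,1/4,1/5,2/1,2/2,2/5,3/1,3/2,3/3,3/4}
 {\fill (\a,\b) circle (4pt);}
\foreach \a/\b in {3/5,4/5,5/5,3/6,4/6,5/6,3/7,4/7,5/7,6/7}
 {\filldraw[fill=white] (\a,\b) circle (4pt);}
\foreach \a in {0,...,6} {\node at (\a,-0.6) {\scriptsize$\a$};}
\foreach \b in {0,...,8} {\node at (-0.6,\b) {\scriptsize$\b$};}
\end{tikzpicture}
\caption{A thin polyomino whose ideal is not radical}\label{fig:25}
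\end{figure}

Put
\[
\mu=x_{25}x_{16}x_{01}x_{30}x_{44},\qquad g=x_{26}x_{48}x_{54}x_{67}-x_{27}x_{44}x_{58}x_{66}.
\]
We claim that $(\mu g)^2\in I_\PP$ and $\mu g\notin I_\PP$. In $K[\PP]$ we have the three sequences of relations
\begin{gather*}
x_{35}x_{48}=x_{38}x_{45},\quad x_{45}x_{54}=x_{44}x_{55},\quad x_{55}x_{67}=x_{57}x_{65};\\
x_{35}x_{66}=x_{36}x_{65},\quad x_{36}x_{27}=x_{26}x_{37},\quad x_{37}x_{58}=x_{38}x_{57};\\
x_{25}x_{16}=x_{26}x_{15},\quad x_{15}x_{01}=x_{05}x_{11},\quad x_{11}x_{30}=x_{10}x_{31},\quad x_{31}x_{44}=x_{41}x_{34}.
\end{gather*}
The first two turn both terms of $x_{35}g$ into $x_{26}x_{38}x_{44}x_{57}x_{65}$, so $x_{35}g=0$. The third shows that $\mu$ is a multiple of $x_{34}$. Hence $\mu^2$ is a multiple of $x_{25}x_{34}=x_{24}x_{35}$, and $\mu^2g=0$.

Now define $\varphi\colon R\to K[\varepsilon]/(\varepsilon^2)$ by sending to $\varepsilon$ the variables
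\[
x_{11},\ x_{12},\ x_{13},\ x_{14},\ x_{15},\ x_{21},\ x_{22},\ x_{25},\ x_{31},\ x_{32},\ x_{33},\ x_{34}
\]
(black dots), sending to $0$ the variable $x_{67}$ and the $x_{ij}$ with $3\le i\le5$ and $5\le j\le7$ (white dots), and sending all other variables to $1$. On each of the fourteen bars, the values along one long side are $0$, $1$ or $\varepsilon$ times the values along the other. For instance, on $[2,3]\times[3,5]$ they are $(1,1,\varepsilon)$ and $(\varepsilon,\varepsilon,0)$. Thus $\varphi(I_\PP)=0$, whereas $\varphi(\mu g)=-\varepsilon\neq0$.
\end{Example}

We turn to polyominoes with prime ideal. Primality cannot be seen in a single localization, so we shall assemble $K[\PP]$ by operations that preserve domains.

\begin{Definition}
A \emph{bar system} $\BB$ is a finite family of matrices with two rows, each having pairwise distinct variables as entries. Let $K[\BB]$ be the polynomial ring in these variables modulo the $2$-minors of all the matrices. The \emph{components} of $\BB$ are those of the graph in which two matrices are adjacent if they share a variable. A column is \emph{private} if its entries occur in no other matrix.

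Let $B\ne B'$ be matrices of $\BB$, each with a private column. To \emph{cross} $B$ and $B'$ means to take four new variables $c_{ij}$, $i,j\in\{0,1\}$, and to append the two columns $(c_{0j},c_{1j})$ to $B$ and the two columns $(c_{i0},c_{i1})$ to $B'$.
\end{Definition}

Part (2) of the next lemma is a case of the gluing of semigroups \cite{Ro}. Part (3) is related to the primality of thin polyominoes whose bars meet only in cells \cite{MRR2,KKV}.

\begin{Lemma}\label{lem:ops}
If $K[\BB]$ is a domain, it remains a domain after each of these operations:
\begin{enumerate}
\item adding, on new variables, a bar system whose ring is a domain;
\item identifying two variables that belong to different components;
\item crossing two matrices.
\end{enumerate}
\end{Lemma}

\begin{proof}
If the ring of a bar system is a domain, it is the algebra of a cancellative monoid whose group is torsion-free. Let $Q_1,Q_2$ be two such monoids, with groups $G_1,G_2$. Then $K[Q_1]\otimes_KK[Q_2]$ embeds in the domain $K[G_1\oplus G_2]$, which gives (1).

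In (2) we can write $K[\BB]=K[Q_1]\otimes_KK[Q_2]$, with the two variables $z_1\in Q_1$ and $z_2\in Q_2$. Both factors are domains, and the new ring is $K[Q_1]\otimes_{K[t]}K[Q_2]$, where $t$ acts as $z_i$ on $K[Q_i]$. The $K[t]$-modules $K[Q_i]$ and $K[G_i]$ are torsion-free, hence flat. So the new ring embeds in $K[G_1]\otimes_{K[t]}K[G_2]$, the group algebra of $(G_1\oplus G_2)/\ZZ(z_1,-z_2)$. The degree of the first coordinate is a homomorphism to $\ZZ$ with value $1$ on $(z_1,-z_2)$. Hence this element spans a direct summand, and the quotient group is torsion-free.

In (3) let $(a_0,a_1)$ and $(b_0,b_1)$ be private columns of $B$ and $B'$, and let $\BB'$ be the new system. The substitution $\psi(c_{ij})=ta_ib_j$ turns each new column into a multiple of a private one, so it induces a map $K[\BB']\to K[\BB][t]$. We show that this map is injective. It comes from a map of monoids, so it suffices to show that two monomials $\mu,\nu$ are equivalent whenever $\psi(\mu)$ and $\psi(\nu)$ are.

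Every move on $\psi(\mu)$ lifts to a move on $\mu$. Indeed, at most one of the two variables removed by the move is among $a_0,a_1,b_0,b_1$. If both variables divide $\mu$, we make the same move. Otherwise one of them, say $a_i$, comes from a factor $c_{ij}$ of $\mu$, and we use the column $(c_{0j},c_{1j})$ in place of $(a_0,a_1)$.

We may therefore assume that $\psi(\mu)=\psi(\nu)$. Then $\mu$ and $\nu$ have the same number of factors of each kind $a$, $b$, $c$, and the same remaining factors. They also have the same multiset of indices $i$ in their factors $a_i,c_{ij}$, and the same multiset of indices $j$ in their factors $b_j,c_{ij}$. The relations
\[
c_{ij}a_{i'}=c_{i'j}a_i,\qquad c_{ij}b_{j'}=c_{ij'}b_j,\qquad c_{ij}c_{i'j'}=c_{i'j}c_{ij'}
\]
of $K[\BB']$ permute the indices of either multiset arbitrarily. So $\mu$ and $\nu$ are equivalent.
\end{proof}

\begin{Theorem}\label{thm:prime}
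If $\Sigma$ is glued and $\PP=\PP(\Sigma,\ell)$, then $I_\PP$ is prime.
\end{Theorem}

\begin{proof}
We first take apart the bar system of $\PP$. Delete the rungs of all squares, and delete the frame bars. By doubling the common variable, separate the two bars at each joint, and detach $W$ in each splitter and $Z$ in each multiplier. Finally delete the four rungs of the cell $X\cap Y$ in each multiplier.

Each remaining component is either a single matrix, or consists of the bars $C_1,C_2,C_3,D,E$ of one splitter or of two splitters with a common bar $E$. In the latter cases it is the bar system of a simple polyomino, namely the union of these bars with $D$ and $E$ shortened. By Theorem \ref{thm:simple} and Lemma \ref{lem:ops}(1), the remaining system has a domain as its ring.

We now rebuild the bar system of $\PP$ by the operations of Lemma \ref{lem:ops}. All the crossings below are allowed, since the private rungs of Lemma \ref{lem:shape} are present and private at every step.

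First restore the identifications inside each network. A network is a tree, so each of them involves two different components.

Next restore the chains, for $j=1,\dots,m$ in this order. Starting from the left end, cross $X$ with $Y$, attach $Z$, attach the next $X$, cross it with its $Y$, and so on, until the middle bar is attached. Each bar is a component by itself at the moment it is attached. Proceed in the same way from the right end, until the bars $X$ and $Y$ of the first $\Ml^*$ are crossed. It remains to identify a variable of this crossing with a variable of the middle bar. Split the $y_i$ into the two sets given for $j$ by the definition of a glued system. Consider the networks of the first set, the earlier chains that involve this set, and the left part of the $j$-th chain including the middle bar. At this point they share no variable with any other matrix. So the two variables to be identified lie in different components.

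Finally add the frame bars as new components, and restore the squares by crossings.
\end{proof}

\begin{Corollary}\label{cor:toric}
Let $Q\ne0$ be a positive affine semigroup. There are a thin polyomino $\PP$ and a monomial $w$ such that $(R/L_\PP)_w$ is isomorphic to a Laurent polynomial ring over $K[Q]$. If $K[Q]$ is a complete intersection, then $\PP$ can be chosen with $I_\PP$ prime, so that $R/L_\PP=K[\PP]$.
\end{Corollary}

\begin{proof}
List each minimal generator of $Q$ twice, and let $a_1-b_1,\dots,a_m-b_m$ be a basis of the lattice of relations in $\ZZ^n$, with $a_j,b_j\in\NN^n$. By positivity no $a_j$ or $b_j$ is zero, and by the repetition every variable occurs. So we have a system $\Sigma$. In the complete intersection case we take the equations of Theorem \ref{thm:FMS} (none if $Q$ is free), followed by the equations identifying the two copies of each generator. This system is glued, so Theorem \ref{thm:prime} applies to it.

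The lattice is a direct summand of $\ZZ^n$. Hence there is a homomorphism $\chi$ from $\ZZ^n$ to the Laurent monomials in $u$ with $\chi(a_j-b_j)=u_j$. The automorphism $y^a\mapsto\chi(a)y^a$ of $K[y,u^{\pm1}]$ sends $y^{a_j}-u_jy^{b_j}$ to $\chi(a_j)(y^{a_j}-y^{b_j})$. By Theorem \ref{thm:univ}, $K[\PP]_w$ is then a Laurent polynomial ring over $K[y]/J_\Sigma$, and saturation by $\prod_vx_v$ corresponds to saturation by $y_1\cdots y_n$. Finally, $J_\Sigma:(y_1\cdots y_n)^\infty$ is the toric ideal of $Q$ \cite[Lemma 12.2]{St}.
\end{proof}

\begin{Example}\label{ex:cusp}
Take the semigroup generated by $2$ and $3$. Corollary \ref{cor:toric} gives a thin polyomino $\PP$ such that $K[\PP]$ is a domain and $K[\PP]_w$ is a Laurent polynomial ring over $K[y_1,y_2]/(y_1^3-y_2^2)$. So $K[\PP]$ is not normal, which proves Theorem \ref{thm:B}(b). By \cite[Proposition 13.15]{St}, the prime ideal $I_\PP$ has no squarefree initial ideal. In particular it is not Knutson.
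\end{Example}

\section{Regularity of thin polyominoes}\label{sec:reg}

Our last goal is Theorem \ref{thm:B}(c). Theorem \ref{thm:univ} describes only a localization, so we need a local quantity that forces the regularity to be large. The next lemma is a variant of the bound of Bayer and Mumford on the arithmetic degree \cite[Section 3]{BM}. In it, and in the proposition after it, $R$ is a standard graded polynomial ring in $N$ variables.

\begin{Lemma}\label{lem:mult}
Let $M$ be a finitely generated graded $R$-module with $\reg M\le\rho$. Every graded submodule $T\subseteq M$ of positive dimension satisfies $e(T)\le\dim_KM_\rho$.
\end{Lemma}

\begin{proof}
We may assume that $K$ is infinite, and we use induction on $\dim T$. Replace $M$ by $M/H^0_\mm(M)$, and $T$ by the saturation of its image with respect to $\mm$. This preserves $\dim T$ and $e(T)$, and increases neither $\reg M$ nor $\dim_KM_\rho$. So we may assume that $H^0_\mm(M)=H^0_\mm(M/T)=0$.

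Suppose that $\dim T=1$. We have $H^0_\mm(T)=0$, and $H^1_\mm(T)$ embeds in $H^1_\mm(M)$, which vanishes in degree $\rho$. By the Grothendieck--Serre formula, the Hilbert function of $T$ agrees at $\rho$ with its Hilbert polynomial. Thus $e(T)=\dim_KT_\rho\le\dim_KM_\rho$.

If $\dim T\ge2$, choose a linear form $\theta$ that is a nonzerodivisor on $M$ and on $M/T$. Then $T/\theta T$ embeds in $M/\theta M$, and it has dimension $\dim T-1$ and multiplicity $e(T)$. Since $\reg M/\theta M=\reg M$, induction gives $e(T)\le\dim_K(M/\theta M)_\rho\le\dim_KM_\rho$.
\end{proof}

\begin{Proposition}\label{prop:tors}
Let $I\subset R$ be a homogeneous ideal, and let $z,w$ be forms of positive degree. If some $g\in(R/I)_w$ satisfies $z^kg=0$ and $z^{k-1}g\ne0$, then
\[
k\le N(\reg R/I+1)^N.
\]
\end{Proposition}

\begin{proof}
Put $T=(I:z^\infty)/I$ and $\rho=\reg R/I$. We have $g\in T_w$, so $(z^{k-1}T)_w\ne0$. Hence the dimensions of $T,zT,\dots,z^{k-1}T$ form a non-increasing sequence in $\{1,\dots,N\}$. Some value $\delta$ is taken by at least $k/N$ consecutive terms. Let $z^{i_0}T$ be the first of them.

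A power of $z$ annihilates $T$. By Nakayama's lemma, $z^iT/z^{i+1}T$ therefore has the same support as $z^iT$. So $z^{i_0}T$ has dimension $\delta$, and it has a filtration with at least $k/N$ factors of dimension $\delta$. Additivity of the multiplicity and Lemma \ref{lem:mult} give
\[
k/N\le e(z^{i_0}T)\le\dim_K(R/I)_\rho\le(\rho+1)^N.\qedhere
\]
\end{proof}

Let $\Sigma_n$ be the system of Theorem \ref{thm:MM}, with its equations listed by increasing stage, followed by the equation $s=s$. We count this last equation in stage $n$ and denote its coefficient in $A_{\Sigma_n}$ by $u$. Thus $(1-u)s=0$ in $A_{\Sigma_n}$.

\begin{Lemma}\label{lem:MM}
Let $k=2^{2^n}$ and $g=(1-u)fc$. Then $b^kg=0$ and $b^{k-1}g\ne0$ in $A_{\Sigma_n}$.
\end{Lemma}

\begin{proof}
Each move of the Mayr--Meyer system changes a monomial of $A_{\Sigma_n}$ by a unit. So $fcb^k$ is a unit times $sc$, and $b^kg=0$.

Suppose that $b^{k-1}g=0$. Then $fcb^{k-1}$ and $ufcb^{k-1}$ are joined by moves of $A_{\Sigma_n}$. Only the relation $s=us$ changes the exponent of $u$, so it must be used. Stop just before its first use, and set all coefficients equal to $1$. We find that $fcb^{k-1}$ is equivalent, in the Mayr--Meyer system, to a monomial $s\nu$. Then $sb\nu$ is equivalent to $fcb^k$, hence to $sc$. This contradicts Theorem \ref{thm:MM}(2).
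\end{proof}

\begin{Theorem}\label{thm:reg}
There is a constant $\gamma>0$ such that, for all large $p$, some thin polyomino $\PP$ of rank at most $p$ satisfies
\[
\reg K[\PP]\ge2^{2^{\gamma p}}
\]
for every field $K$. On the other hand, every polyomino $\PP$ of rank at most $p$ satisfies $\reg K[\PP]\le2^{2^{2p+1}}$.
\end{Theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:bounds}(1) with $N\le2p+2$.

For the lower bound, divide the levels $1,\dots,42$ into three blocks of $14$, indexed by the residues modulo $3$. Give the variables of stage $i$ of $\Sigma_n$ distinct levels in the block of $i$. These variables occur only in equations of stages $i$ and $i+1$. Two variables with the same level belong to stages that differ by at least $3$, so their spans are separated by a blank. We have thus defined a level function $\ell$ with $h=42$.

The word of $\Sigma_n$ has length at most $11(10n+11)$. Let $\PP_n=\PP(\Sigma_n,\ell)$. By Lemma \ref{lem:shape} there is an absolute constant $\kappa$ such that $\rk\PP_n$ and $N=|V(\PP_n)|$ are both at most $\kappa n$.

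By Theorem \ref{thm:univ}, $K[\PP_n]_w$ is a Laurent polynomial ring over $A_{\Sigma_n}$, in which $b$ is a unit times a variable $x_v$. Lemma \ref{lem:MM} and Proposition \ref{prop:tors}, with $z=x_v$, give
\[
2^{2^n}\le\kappa n\,(\reg K[\PP_n]+1)^{\kappa n}.
\]
Hence $\reg K[\PP_n]\ge2^{2^{n/2}}$ for all large $n$. Taking $n=\lfloor p/\kappa\rfloor$ proves the statement with $\gamma=1/(3\kappa)$.
\end{proof}

The next corollary completes the proof of Theorem \ref{thm:B}.

\begin{Corollary}
For large $p$, the polyominoes $\PP$ giving the lower bound in Theorem \ref{thm:reg} satisfy $\reg K[\PP]>r(\PP)$, and $K[\PP]$ is not Koszul. Moreover, in any linear coordinates and for any monomial order, every Gr\"obner basis of $I_\PP$ has an element of degree at least $2^{2^{\gamma p}}/(2p+2)$.
\end{Corollary}

\begin{proof}
The first two assertions follow from $r(\PP)\le p$ and from Theorem \ref{thm:bounds}(2). If an initial ideal $J$ of $I_\PP$ is generated in degrees at most $\delta$, then the Taylor resolution and the syzygy theorem give $\reg K[\PP]\le\reg R/J\le N\delta$, where $N\le 2p+2$.
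\end{proof}

\begin{Remark}\label{rem:pinch}
Our polyominoes have \emph{pinch points}, that is, vertices that belong to exactly two cells, placed diagonally. They can be removed if one gives up thinness. Let $\PP'$ be obtained by replacing each cell of $\PP$ by a $3\times3$ block and then adding one cell at each pinch point. Then $\PP'$ has no pinch points, and its rank is bounded by a constant times $\rk\PP$.

Let $R'$ be the polynomial ring of $\PP'$. Map $R\to R'$ by $x_v\mapsto x_{3v}$, and map $R'\to R$ by $x_{3v}\mapsto x_v$, sending the other variables to zero. An inner $2$-minor of $\PP'$ loses both its terms unless all four corners lie in $3\ZZ^2$, and in that case it comes from an inner $2$-minor of $\PP$. So $K[\PP]$ is an algebra retract of $K[\PP']$, and $\operatorname{Tor}^R(K[\PP],K)$ is a graded direct summand of $\operatorname{Tor}^{R'}(K[\PP'],K)$. Hence non-radical ideals and doubly exponential regularity also occur without pinch points.
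\end{Remark}

Example \ref{ex:25} and Remark \ref{rem:pinch} show that neither thinness nor the absence of pinch points alone forces $I_\PP$ to be radical. This leaves the following

\begin{Question}
Is $I_\PP$ radical for every thin polyomino without pinch points?
\end{Question}

We do not know whether Example \ref{ex:25} is minimal, and the polyominoes of Theorem \ref{thm:reg} are far too large for computation. We therefore also ask

\begin{Question}
What is the smallest rank of a polyomino $\PP$ such that $I_\PP$ is not radical, and of one such that $\reg K[\PP]\ne r(\PP)$?
\end{Question}

\end{document}
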